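\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\nor}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Improved Conditional Liouville Theorems\\ for the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Liouville theorems for the stationary Navier--Stokes equations in $\R^3$ under growth conditions on an antiderivative of the velocity. We raise the exponents of Coiculescu and Yang from $1/9$ to $1/5$ for the mean oscillation of a stream function, and from $29/193$ to $\sqrt{3/2}-1$ for line integrals, without assuming finite Dirichlet energy. For the $L^s$ mean oscillation on balls centered at the origin, we raise the exponent $\frac13-\frac1s$ of Chae and Wolf to $\frac14-\frac1{2s}$ for $s<6$.
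\end{abstract}

\section{Introduction}

A viscous fluid in steady motion loses energy at a constant rate. If the fluid fills all of space and no force acts on it, this energy can only be supplied from infinity, and one expects that a fluid at rest at infinity is at rest everywhere. The model in which this expectation is studied is the stationary Navier--Stokes system in $\R^3$,
\begin{equation}\label{eq:NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \div u=0,
\end{equation}
for a velocity $u$ and a pressure $p$. Throughout, a \emph{solution} is a smooth solution on all of $\R^3$. It is a \emph{$D$-solution} if
\[
\int_{\R^3}|\nabla u|^2\dd x<\infty,\qquad \lim_{|x|\to\infty}u(x)=0 .
\]
Every $D$-solution is bounded and belongs to $L^6(\R^3)$. The Liouville problem, which is open, asks whether every $D$-solution vanishes.

We first recall the results that assume decay of the velocity. Galdi \cite{G} shows that $u\in L^{9/2}(\R^3)$ forces $u\equiv0$, and Chae and Wolf \cite{CW} weaken this condition by a logarithm. Following Seregin and Wang \cite{SW} and Tsai \cite{T}, Cho, Neustupa and Yang \cite{CNY} prove that $u\equiv 0$ if, for some $\frac32<q<3$,
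\begin{equation}\label{eq:CNY}
\nor{u}_{L^q(B_{2R}\setminus B_R)}\le CR^{\frac2q-\frac13}
\end{equation}
along a sequence of radii tending to infinity. Cho and Yang \cite{ChY} add factors of logarithmic type to this rate and treat $1\le q<3$ for $D$-solutions. Under a hypothesis on the vorticity, Wu \cite{W} has recently gone beyond the scaling of Galdi's theorem: $\curl u\in L^{s,\infty}$ with $\frac95\le s\le1.87$ suffices for solutions vanishing at infinity.

A second line of work places the hypothesis on an antiderivative of $u$. Write $u=\div T$, that is, $u_i=\partial_jT_{ij}$ with $T$ locally integrable. This includes the case $u=\curl\psi$, where $T_{ij}=\epsilon_{ijk}\psi_k$. Seregin treats potentials in $BMO$ in \cite{S1} and potentials with growing mean oscillation in \cite{S2}. Chae and Wolf \cite{CW2} prove that $u\equiv0$ if, for some $s>3$,
\begin{equation}\label{eq:centered}
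\left(\fint_{B_R}|T-(T)_{B_R}|^s\dd x\right)^{1/s}\le CR^{\alpha},\qquad \forall R>1,
\end{equation}
with $\alpha=\min\{\frac13-\frac1s,\frac16\}$. Bang and Yang \cite{BY} gain a logarithm for antisymmetric $T$. Coiculescu and Yang \cite{CY} consider $D$-solutions $u=\curl\psi$ for which \eqref{eq:centered} holds on balls with arbitrary centers, and they prove triviality for every $s\ge1$ when $\alpha<\frac19$. They also introduce the hypothesis
\begin{equation}\label{eq:line}
\left|\int_{x_0}^{x}u\cdot\dd\ell\right|\le C|x-x_0|^\beta,\qquad\forall x_0,x\in\R^3,
\end{equation}
where the integral is taken along the straight segment. They prove that a $D$-solution satisfying \eqref{eq:line} with $\beta<\frac{29}{193}\approx0.150$ is trivial.

Our aim is to improve these exponents. Two observations drive the proofs. First, the energy flux needs to be estimated on one sphere only, and on a well-chosen sphere the velocity and the pressure obey two-dimensional Sobolev inequalities. Second, \eqref{eq:line} is a bound on the X-ray transform of $u$, so it can be combined with Plancherel's theorem. We obtain the following theorems.

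\begin{theorem}\label{thm:osc}
Let $u=\div T$ be a solution of \eqref{eq:NS}. Then $u\equiv0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $u$ is bounded, and for all $R>1$ and $x_0\in\R^3$,
\[
\fint_{B_R(x_0)}|T-(T)_{B_R(x_0)}|\dd x\le CR^{1/5}\log^{2/5}(e+R).
\]
\item[(b)] $u$ is a $D$-solution, and for all $R>1$ and $x_0\in\R^3$,
\[
\fint_{B_R(x_0)}|T-(T)_{B_R(x_0)}|\dd x\le C\left(R^{1/5}\log^{2/5}(e+R)+\frac{|x_0|}{R}\right).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:line}
Let $u$ be a solution of \eqref{eq:NS} satisfying \eqref{eq:line} with
\[
0<\beta\le\sqrt{3/2}-1=0.2247\ldots
\]
Then $u\equiv0$.
\end{theorem}

\begin{theorem}\label{thm:centered}
Let $1\le s<6$, and let $u=\div T$ be a solution of \eqref{eq:NS}. If $s\le2$, assume that $u$ is a $D$-solution. If \eqref{eq:centered} holds with
\[
\alpha=\frac14-\frac1{2s},
\]
then $u\equiv0$.
\end{theorem}

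By H\"older's inequality, \cref{thm:osc}(a) raises the threshold of \cite{CY} from $\alpha<\frac19$ to $\alpha\le\frac15$ for every $s\ge1$, and it requires neither finite Dirichlet energy nor decay. Part (b) allows the oscillation to grow with the distance of the ball from the origin. \cref{thm:line} improves the second theorem of \cite{CY} and makes no assumption besides \eqref{eq:line}.

\cref{thm:centered} uses only balls centered at the origin. For $3<s<6$ its exponent exceeds that of Chae--Wolf and Bang--Yang by $\frac{6-s}{12s}$, and it is also valid for $2<s\le3$ with no further assumption. For $s>\frac{18}5$ it exceeds $\frac19$. The same argument improves the power in \eqref{eq:CNY} by $\frac{3-q}{6q}$, provided that the bound holds for all large radii.

\begin{theorem}\label{thm:vel}
Let $1\le q<3$, and let $u$ be a solution of \eqref{eq:NS}. If $q\le2$, assume that $u$ is a $D$-solution. If
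\[
\nor{u}_{L^q(B_R)}\le CR^{\frac5{2q}-\frac12},\qquad\forall R>1,
\]
then $u\equiv0$.
\end{theorem}

We comment on the origin of the arguments. For $D$-solutions, the exponent $\frac15$ in \cref{thm:osc}(a) can also be obtained by combining the refined Sobolev inequality (see \cite{L}) with Galdi's theorem, as \cref{rem:Lp} explains. We have not seen this recorded. In particular, \cref{thm:osc} does not improve the exponent $\frac92$. The exponents of \cref{thm:line,thm:centered,thm:vel} lie beyond what this interpolation gives, and to our knowledge they are new.

Estimates on good spheres are used for scalar equations by Bella and Sch\"affner \cite{BS} and by Albritton and Dong \cite{AD}. Our contribution is to carry them out for the Navier--Stokes energy flux, including the nonlocal pressure. The Plancherel formula for the X-ray transform of a vector field is classical \cite{Sh}. The treatment of endpoints and logarithms is a discrete form of the Saint-Venant arguments in \cite{BY,ChY}. For $s,q\le2$ we use the sign of the head pressure together with radial test fields, as Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} and Seregin and \v{S}ver\'ak \cite{SS} do in regularity theory.

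\cref{sec:local} contains the estimate on spheres and a criterion for triviality. In \cref{sec:moll} we convert the hypotheses on antiderivatives into bounds on the velocity. The theorems are proved in \cref{sec:proofs}, and two iteration arguments are left to the appendix.

We write $B_R(x)$ for a ball, $B_R=B_R(0)$, $S_R=\partial B_R$, and $(f)_B$ for the average of $f$ over $B$. We set
\[
A_R=B_{4R}\setminus\overline{B_{R/2}},\qquad A_R^*=B_{8R}\setminus B_{R/8},
\]
\[
E(R)=\int_{B_R}|\nabla u|^2\dd x,\qquad \delta(R)=\int_{A_R^*}|\nabla u|^2\dd x=E(8R)-E(R/8).
\]
We fix a smooth radial function $\rho\ge0$ supported in $B_1$ with integral one, and put $\rho_r=r^{-3}\rho(\cdot/r)$ and $u_r=\rho_r*u$. Constants implied by $\lesssim$ may depend on the exponents, on the constants in the hypotheses and on the solution, but never on radii or points.

\section{Local Energy Estimates}\label{sec:local}

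The following inequality is the main estimate of this section. For $q=3$ it is the usual Caccioppoli-type inequality.

\begin{lemma}\label{lem:sphere}
Let $2<q\le3$, let $u$ be a solution of \eqref{eq:NS}, and for $R>0$ put
\[
U=\left(R^{-3}\int_{A_R}|u|^q\dd x\right)^{1/q},\qquad D=\int_{A_R}|\nabla u|^2\dd x .
\]
Then, with a constant depending only on $q$,
\begin{equation}\label{eq:sphere}
E(R)\lesssim R^{\frac{1+q}2}U^qD^{\frac{3-q}2}+R^2U^3+R^{\frac12}UD^{\frac12}+RU^2 .
\end{equation}
\end{lemma}

The rescaling $(u,p)\mapsto(Ru(R\,\cdot),R^2p(R\,\cdot))$ multiplies each of $E$, $U$ and $D$ by $R$, so it suffices to treat $R=1$. We do this in the next two subsections.

\subsection{Pressure Decomposition}

Fix $\chi\in C_c^\infty(A_1)$ with $\chi=1$ on $\{\frac34\le|x|\le3\}$, and define the smooth functions
\[
p_1=\partial_i\partial_j(-\Delta)^{-1}(\chi u_iu_j),\qquad h=p-p_1,\qquad Q=p_1+\tfrac12\chi|u|^2 .
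\]
Let $m$ be given by $\frac1m=\frac1q+\frac12$. Since $q>2$, both $q/2$ and $m$ exceed one. We have $|\nabla(\chi u_iu_j)|\lesssim|u|(|\nabla u|+|u|)\mathbf 1_{A_1}$ and $\nor{u}_{L^2(A_1)}\lesssim U$. The Calder\'on--Zygmund and H\"older inequalities therefore give
\begin{equation}\label{eq:Q}
\nor{p_1}_{L^{q/2}(\R^3)}+\nor{Q}_{L^{q/2}(\R^3)}\lesssim U^2,\qquad
\nor{\nabla Q}_{L^m(\R^3)}\lesssim U(D^{1/2}+U).
\end{equation}

Because $-\Delta p=\partial_i\partial_j(u_iu_j)$, the function $h$ is harmonic in $\{\frac34<|x|<3\}$. For $1\le|x|\le2$, the mean value property and \eqref{eq:NS} yield
\[
\nabla h(x)=\rho_{1/8}*\big(\Delta u-\div(u\otimes u)-\nabla p_1\big)(x).
\]
Moving all derivatives onto the mollifier, we find
\begin{equation}\label{eq:h}
|\nabla h(x)|\lesssim\int_{B_{1/8}(x)}\big(|u|+|u|^2+|p_1|\big)\dd y\lesssim U+U^2,\qquad 1\le|x|\le2 .
\end{equation}

\subsection{The Flux Through a Good Sphere}

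By Chebyshev's inequality there is $r\in(1,2)$ such that the integral over $S=S_r$ of each of the four functions
\[
|u|^q,\qquad|\nabla u|^2,\qquad|Q|^{q/2},\qquad|\nabla Q|^m
\]
is at most five times its integral over $B_2\setminus B_1$. Multiply \eqref{eq:NS} by $u$ and integrate over $B_r$. On $S$ we have $\frac12|u|^2+p=Q+h$, and $\int_Su\cdot n\dd\sigma=0$. Writing $\bar Q$ and $\bar h$ for the averages over $S$, we obtain
\begin{equation}\label{eq:flux}
E(1)\le E(r)=\int_Su\cdot\partial_nu\dd\sigma-\int_S(h-\bar h)\,u\cdot n\dd\sigma-\int_S(Q-\bar Q)\,u\cdot n\dd\sigma .
\end{equation}
The first integral is $O(UD^{1/2})$. By \eqref{eq:h}, the second is $O(U^2+U^3)$.

For the third we use that $S$ is two-dimensional. Since $\frac1q=\frac1m-\frac12$, the Sobolev--Poincar\'e inequality on $S$ and \eqref{eq:Q} give
\[
\nor{Q-\bar Q}_{L^q(S)}\lesssim\nor{\nabla Q}_{L^m(S)}\lesssim U(D^{1/2}+U),\qquad
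\nor{Q-\bar Q}_{L^{q/2}(S)}\lesssim U^2 .
\]
The conjugate exponent $q'$ satisfies $\frac1{q'}=(q-2)\frac2q+(3-q)\frac1q$. Interpolating between these two bounds, we get
\[
\nor{Q-\bar Q}_{L^{q'}(S)}\lesssim U^{2(q-2)}\big(U(D^{1/2}+U)\big)^{3-q}=U^{q-1}(D^{1/2}+U)^{3-q}.
\]
As $\nor{u}_{L^q(S)}\lesssim U$, the third integral in \eqref{eq:flux} is $O(U^qD^{\frac{3-q}2}+U^3)$. This proves \cref{lem:sphere}. \qed

\subsection{A Criterion for Triviality}

Since the Dirichlet energy is not assumed finite, we need a crude bound on its growth. We say that $E$ has \emph{polynomial growth} if $E(R)\lesssim R^N$ for some $N$ and all $R\ge1$.

\begin{lemma}\label{lem:growth}
Let $u$ be a solution of \eqref{eq:NS}. Suppose that for some $2<q\le3$ and $a>0$,
\begin{equation}\label{eq:crude}
\nor{u}_{L^q(B_{4r}(x))}\lesssim\left(\frac{2+|x|}{r}\right)^{a}\left(1+\int_{B_{8r}(x)}|\nabla u|^2\dd y\right)^{1/4}
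\end{equation}
for all $x\in\R^3$ and $0<r\le1$. Then $E$ has polynomial growth. In particular, this holds if $u$ is bounded.
\end{lemma}

The proof is given in \cref{app}. All four theorems will be reduced to the next statement.

\begin{proposition}\label{prop:criterion}
Let $u$ be a solution of \eqref{eq:NS} for which $E$ has polynomial growth. Let $2<q\le3$, $\gamma\ge0$ and $\varepsilon>0$, and assume that $\theta:=\gamma+\frac{3-q}2$ lies in $(0,1)$. If
\begin{equation}\label{eq:X}
X_q(R):=R^{\frac{q-5}2}\int_{A_R}|u|^q\dd x\lesssim\big(\delta(R)\log R\big)^\gamma+R^{-\varepsilon}
\end{equation}
for all large $R$, then $u$ is constant. For $\gamma=0$ the right-hand side is read as $1$.
\end{proposition}

\begin{proof}
Write $X=X_q(R)=R^{\frac{1+q}2}U^q$ and $\delta=\delta(R)$. Since $D\le\delta$, \eqref{eq:sphere} gives
\[
E(R)\lesssim X\delta^{\frac{3-q}2}+R^{-\frac{3-q}{2q}}X^{\frac3q}+R^{-\frac1{2q}}X^{\frac1q}\delta^{\frac12}+R^{-\frac1q}X^{\frac2q}.
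\]
If $q=3$, the second term equals the first and may be dropped. Note that $\gamma<\frac{q-1}2\le\frac q3$. Hence, after we insert \eqref{eq:X}, every remaining term after the first is bounded by a negative power of $R$ times $1+\delta$. So for some $\varepsilon'>0$ and all large $R$,
\[
E(R)\lesssim(\delta\log R)^\theta+R^{-\varepsilon'}(1+\delta).
\]
Put $e_k=E(64^k)$ and take $R=8\cdot64^k$. Then $e_k\le E(R)$ and $\delta(R)=e_{k+1}-e_k$. \cref{lem:discrete} shows that $e_k=0$ for all $k$.
\end{proof}

\section{Maximal Functions and the X-ray Transform}\label{sec:moll}

Our hypotheses on antiderivatives control the mollified velocities $u_r$. In this section we combine them with the Dirichlet energy to control $u$.

\subsection{Maximal Functions}

Let $(\Omega,\Omega^*)$ be either $(A_R,A_R^*)$ or $(B_{4R}(x_0),B_{8R}(x_0))$. In both cases $B_{R/4}(x)\subset\Omega^*$ for all $x\in\Omega$. Let $\cM$ be the Hardy--Littlewood maximal operator, and put
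\[
G=\cM(\mathbf 1_{\Omega^*}|\nabla u|),\qquad d=\int_{\Omega^*}|\nabla u|^2\dd x,\qquad\text{so that}\quad\nor{G}_{L^2}^2\lesssim d .
\]
The next lemma is the pointwise interpolation argument of Hedberg \cite{H}; see also \cite{MS}.

\begin{lemma}\label{lem:hedberg}
For $x\in\Omega$ and $0<r\le R/4$,
\begin{equation}\label{eq:high}
|u(x)-u_r(x)|\lesssim rG(x).
\end{equation}
If $|u_r(x)|\le N_1r^{-a_1}+N_2r^{-a_2}$ for all $0<r\le R/4$, where $N_i\ge0$ and $a_i>0$, then
\begin{equation}\label{eq:hedberg}
|u(x)|\lesssim\sum_{i=1}^2N_i^{\frac1{1+a_i}}G(x)^{\frac{a_i}{1+a_i}}+|u_{R/4}(x)| .
\end{equation}
\end{lemma}

\begin{proof}
For $t\le R/4$ we have
\[
|\partial_tu_t(x)|=\left|\int\rho(y)\,y\cdot\nabla u(x-ty)\dd y\right|\lesssim\fint_{B_t(x)}|\nabla u|\dd y\le G(x).
\]
Integrating over $0<t<r$ gives \eqref{eq:high}.

If $G(x)=0$ or $N_1=N_2=0$, then \eqref{eq:hedberg} follows at once. Otherwise let $r_*=\max_i(N_i/G(x))^{1/(1+a_i)}$. Then $N_ir_*^{-a_i}\le r_*G(x)$, and $r_*G(x)$ is at most the sum in \eqref{eq:hedberg}. Apply \eqref{eq:high} with $r=\min\{r_*,R/4\}$.
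\end{proof}

If $u=\div T$ and $c$ is a constant matrix, then $(u_r)_i=\partial_j\rho_r*(T_{ij}-c_{ij})$. Thus
\begin{equation}\label{eq:low}
|u_r(x)|\lesssim\frac1r\fint_{B_r(x)}|T-c|\dd y .
\end{equation}

\begin{lemma}\label{lem:GN}
Let $u=\div T$, $s>2$ and $q=\frac{4s}{s+2}$. For a constant matrix $c$, put $\Psi=\big(R^{-3}\int_{\Omega^*}|T-c|^s\dd x\big)^{1/s}$. Then
\[
\int_\Omega|u|^q\dd x\lesssim R^{3-\frac{3q}4}\Psi^{\frac q2}d^{\frac q4}+R^{3-q}\Psi^q .
\]
\end{lemma}

\begin{proof}
Let $W=\cM(\mathbf 1_{\Omega^*}|T-c|)$. By \eqref{eq:low}, on $\Omega$ we have $|u_r|\lesssim W/r$ for $r\le R/4$, and also $|u_{R/4}|\lesssim\Psi/R$. So \eqref{eq:hedberg} gives $|u|\lesssim(GW)^{1/2}+\Psi/R$ on $\Omega$. We conclude by H\"older's inequality, using $\frac q4+\frac q{2s}=1$ and $\nor{W}_{L^s}\lesssim R^{3/s}\Psi$.
\end{proof}

\subsection{The X-ray Transform}

The line integral hypothesis gives two bounds on $u_r$. The first is the analogue of \eqref{eq:low}. The second uses segments much longer than $r$, and it is what takes us beyond the exponent $\frac15$.

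\begin{lemma}\label{lem:xray}
Let $u$ be smooth and divergence free, and suppose that \eqref{eq:line} holds with $0<\beta<1$. Then for $0<r\le R$,
\begin{equation}\label{eq:xray}
\nor{u_r}_{L^\infty(\R^3)}\lesssim r^{\beta-1},\qquad\int_{B_{4R}}|u_r|^2\dd x\lesssim\frac{R^{2+2\beta}}r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth function supported in a ball of radius $t$. Let $e\in\mathbb S^2$ and $z\in e^\perp$. Integrating by parts along the chord that this ball cuts from the line $z+\R e$, and using \eqref{eq:line}, we get
\begin{equation}\label{eq:chord}
\left|\int_\R(\zeta u)(z+\tau e)\cdot e\dd\tau\right|\lesssim t^\beta\int_\R|\nabla\zeta(z+\tau e)|\dd\tau .
\end{equation}
Take $\zeta=\rho_r(x-\cdot)$ and integrate over $z\in e^\perp$. This gives $|u_r(x)\cdot e|\lesssim r^{\beta-1}$ for every $e$, which is the first bound.

Now take $\zeta\in C_c^\infty(B_{8R})$ with $\zeta=1$ on $B_{6R}$ and $|\nabla\zeta|\lesssim1/R$, and put $v=\zeta u$. By \eqref{eq:chord}, the function
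\[
z\mapsto\int_\R v(z+\tau e)\cdot e\dd\tau,\qquad z\in e^\perp,
\]
is $O(R^\beta)$, and it vanishes for $|z|\ge8R$. Its Fourier transform on the plane $e^\perp$ is $\hat v(\xi)\cdot e$. By Plancherel's theorem,
\[
\int_{e^\perp}|\hat v(\xi)\cdot e|^2\dd\xi\lesssim R^{2+2\beta},\qquad\forall e\in\mathbb S^2 .
\]
We integrate this in $e$, using the identity
\[
\int_{\mathbb S^2}\int_{e^\perp}F(\xi,e)\dd\xi\dd e=\int_{\R^3}\frac1{|\xi|}\int_{\mathbb S^2\cap\xi^\perp}F(\xi,e)\dd e\dd\xi .
\]
Let $w$ be the Leray projection of $v$, so that $\hat w(\xi)$ is the orthogonal projection of $\hat v(\xi)$ onto $\xi^\perp$. The integral of $|\hat v(\xi)\cdot e|^2$ over the circle $\mathbb S^2\cap\xi^\perp$ equals $\pi|\hat w(\xi)|^2$. Hence
\[
\int_{\R^3}\frac{|\hat w(\xi)|^2}{|\xi|}\dd\xi\lesssim R^{2+2\beta}.
\]
Since $|\xi||\hat\rho(t\xi)|^2\lesssim1/t$, it follows that $\nor{w_t}_{L^2}^2\lesssim R^{2+2\beta}/t$ for all $t>0$.

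It remains to treat the gradient part of $v$. The field $v-w$ is a gradient, and its divergence $u\cdot\nabla\zeta$ vanishes in $B_{6R}$. Thus $u-w$ is harmonic in $B_{6R}$. By the mean value property, $(u-w)_r=(u-w)_R$ in $B_{4R}$, that is,
\[
u_r=w_r-w_R+u_R\quad\text{in }B_{4R}.
\]
The first bound gives $\int_{B_{4R}}|u_R|^2\dd x\lesssim R^{1+2\beta}\le R^{2+2\beta}/r$, and the second bound follows.
\end{proof}

\section{Conditional Liouville Theorems}\label{sec:proofs}

We now verify the assumptions of \cref{prop:criterion} under each hypothesis. We abbreviate $\delta=\delta(R)$. Unless stated otherwise, $G$ refers to the pair $(A_R,A_R^*)$, so that $\nor{G}_{L^2}^2\lesssim\delta$.

\subsection{Line Integral Hypothesis}

\begin{proof}[Proof of \cref{thm:line}]
We first check the growth of $E$. For $r\le1$, apply \eqref{eq:hedberg} and the first bound in \eqref{eq:xray} to the pair $(B_{4r}(x),B_{8r}(x))$. On $B_{4r}(x)$ this gives
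\[
|u|\lesssim G^{\frac{1-\beta}{2-\beta}}+r^{\beta-1}\lesssim G^{1/2}+r^{-1}.
\]
Since $\int_{B_{4r}(x)}G^{3/2}\dd y\lesssim d^{3/4}$, condition \eqref{eq:crude} holds with $q=3$. By \cref{lem:growth}, $E$ has polynomial growth.

Now let $R$ be large and $0<r\le R/4$. We claim that
\begin{equation}\label{eq:cube}
|u-u_r|^3\lesssim r^{1+\beta}G^2\quad\text{on }A_R .
\end{equation}
At points where $G\le r^{\beta-2}$ this follows from \eqref{eq:high}. At the other points put $t=G^{-1/(2-\beta)}<r$. By \eqref{eq:high} and \eqref{eq:xray},
\[
|u-u_r|\le|u-u_t|+|u_t|+|u_r|\lesssim tG+t^{\beta-1}=2t^{\beta-1}.
\]
Since $t^{3\beta-3}=t^{1+\beta}G^2\le r^{1+\beta}G^2$, the claim follows.

Combining \eqref{eq:cube} with both bounds in \eqref{eq:xray}, we obtain
\[
\int_{A_R}|u|^3\dd x\lesssim r^{1+\beta}\delta+r^{\beta-2}R^{2+2\beta}.
\]
Choose $r=\min\{(R^{2+2\beta}/\delta)^{1/3},R/4\}$, with $r=R/4$ if $\delta=0$. Then the first term is at most the second, and
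\[
X_3(R)=\frac1R\int_{A_R}|u|^3\dd x\lesssim R^{\frac23(1+\beta)^2-1}\,\delta^{\frac{2-\beta}3}+R^{3\beta-1}.
\]
By assumption $(1+\beta)^2\le\frac32$, and in particular $\beta<\frac13$. So \cref{prop:criterion} applies with $q=3$ and $\gamma=\frac{2-\beta}3$, and $u$ is constant. By \eqref{eq:line}, the constant is zero.
\end{proof}

\subsection{Mean Oscillation Hypothesis}

\begin{proof}[Proof of \cref{thm:osc}]
In both cases $u$ is bounded, so $E$ has polynomial growth. Put $\kappa=0$ in case (a) and $\kappa=1$ in case (b). Let $R$ be large and $L=(\log R)^{2/5}$. For $x\in A_R$ and $0<r\le R/4$ we have
\[
|u_r(x)|\lesssim Lr^{-4/5}+\kappa Rr^{-2}.
\]
Indeed, for $r>1$ this follows from \eqref{eq:low} and the hypothesis, and for $r\le1$ it follows from the boundedness of $u$. By \eqref{eq:hedberg},
\[
|u|\lesssim L^{5/9}G^{4/9}+\kappa R^{1/3}G^{2/3}+LR^{-4/5}\quad\text{on }A_R .
\]
H\"older's inequality gives $\int_{A_R}G^{4/3}\dd x\lesssim R\,\delta^{2/3}$. Therefore
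\[
X_3(R)\lesssim(\delta\log R)^{2/3}+\kappa\,\delta+L^3R^{-2/5}.
\]
In case (b) the function $\delta$ is bounded, so $\delta\lesssim\delta^{2/3}$. In both cases \cref{prop:criterion} applies with $q=3$ and $\gamma=\frac23$, and $u$ is constant. Since $u_r(0)\to0$ as $r\to\infty$ by \eqref{eq:low}, we have $u\equiv0$.
\end{proof}

\begin{remark}\label{rem:Lp}
The integrability statements of \cite{CY} improve as well. Let $u$ be a $D$-solution and $0<\alpha<1$. Suppose that \eqref{eq:centered} holds on balls with arbitrary centers, or that \eqref{eq:line} holds with $\beta=\alpha$. Then $|u_r|\lesssim r^{\alpha-1}$ for all $r>0$. Letting $R\to\infty$ in \eqref{eq:hedberg} for the pair $(B_{4R},B_{8R})$ gives
\[
|u|\lesssim(\cM|\nabla u|)^{\frac{1-\alpha}{2-\alpha}},\qquad\text{hence}\qquad u\in L^{\frac{4-2\alpha}{1-\alpha}}(\R^3).
\]
This is the refined Sobolev inequality. The exponent equals $\frac92$ when $\alpha=\frac15$. The corresponding conclusions in \cite{CY} are $u\in L^{p,\infty}$ for $p>\frac4{1-\alpha}$ and for $p>\frac{4-34\alpha/29}{1-\alpha}$, respectively.
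\end{remark}

\subsection{Centered Hypotheses}

So far we have used \cref{lem:sphere} only with $q=3$. We now use it with $q<3$.

\begin{proof}[Proof of \cref{thm:centered} for $s>2$]
Let $q=\frac{4s}{s+2}$. Then $2<q<3$ and $\alpha=\frac{q-2}{2q}$.

For $r\le1$, apply \cref{lem:GN} to the pair $(B_{4r}(x),B_{8r}(x))$ with $c=(T)_{B_{|x|+8}}$. By \eqref{eq:centered} we have $\Psi\lesssim r^{-3/s}(2+|x|)^{\alpha+3/s}$. So \eqref{eq:crude} holds, and $E$ has polynomial growth.

For large $R$, apply \cref{lem:GN} to the pair $(A_R,A_R^*)$ with $c=(T)_{B_{8R}}$. Now $\Psi\lesssim R^\alpha$, and so
\[
X_q(R)\lesssim R^{\frac{2-q}4}\Psi^{\frac q2}\delta^{\frac q4}+R^{\frac{1-q}2}\Psi^q\lesssim\delta^{\frac q4}+R^{-\frac12}.
\]
Since $\frac q4+\frac{3-q}2=\frac{6-q}4<1$, \cref{prop:criterion} applies with $\gamma=\frac q4$. Thus $u$ is constant, and \eqref{eq:low} shows that the constant is zero.
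\end{proof}

\begin{proof}[Proof of \cref{thm:vel} for $q>2$]
The hypothesis implies \eqref{eq:crude} and $X_q(R)\lesssim1$. \cref{prop:criterion} with $\gamma=0$ shows that $u$ is constant. A nonzero constant violates the hypothesis.
\end{proof}

\subsection{Low Exponents}

The pressure bounds \eqref{eq:Q} require $q>2$. For $D$-solutions, the following estimate takes their place. Its proof follows an idea from \cite{FR,SS}.

\begin{lemma}\label{lem:morrey}
If $u$ is a $D$-solution, then for all $x\in\R^3$ and $0<r<R$,
\[
\frac1r\int_{B_r(x)}|u|^2\dd y\le2R^2\int_{|y-x|>R}\frac{|u(y)|^2}{|y-x|^3}\dd y .
\]
\end{lemma}

\begin{proof}
The pressure of a $D$-solution converges uniformly to a constant at infinity \cite[Theorem X.5.1]{G}, and we take this constant to be zero. The head pressure $H=\frac12|u|^2+p$ then tends to zero at infinity and satisfies $\Delta H-u\cdot\nabla H=|\curl u|^2$. By the maximum principle, $H\le0$.

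Assume $x=0$ and write $t=|y|$. Let $\phi\in C^{1,1}(\R^3)$ be the radial function that vanishes at infinity and has radial derivative
\[
g(t)=\min\{t/r,\;1,\;R^2/t^2\}.
\]
Then $\Delta\phi=g'+2g/t$ is nonnegative, and it vanishes for $t>R$.

Test \eqref{eq:NS} with $\nabla(\phi\,\eta(\cdot/K))$, where $\eta\in C_c^\infty(B_2)$ equals one on $B_1$. The viscous term vanishes because $\div u=0$. For $K>R$, the terms in which a derivative falls on $\eta$ are bounded by
\[
CR^2K^{-3}\int_{B_{2K}\setminus B_K}(|u|^2+|p|)\dd y,
\]
which tends to zero as $K\to\infty$. Since $u\in L^6$, we may pass to the limit and obtain $\int(u\otimes u:\nabla^2\phi+p\Delta\phi)\dd y=0$.

Split $u$ into its radial and tangential parts $u_n$ and $u_\tau$, and substitute $p=H-\frac12|u|^2$. This gives
\[
\int_{\R^3}\left[\left(\frac gt-\frac{g'}2\right)|u_n|^2+\frac{g'}2|u_\tau|^2\right]\dd y=\int_{\R^3}H\Delta\phi\dd y\le0 .
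\]
The bracket equals $|u|^2/(2r)$ for $t<r$. It is nonnegative for $r<t<R$, and it is at least $-R^2|u|^2/t^3$ for $t>R$. The lemma follows.
\end{proof}

\begin{proof}[Proof of \cref{thm:centered,thm:vel} for $s,q\le2$]
In the case of \cref{thm:centered} put $q=s$. Let $R$ be large and $r=R^{3/4}$. In both cases
\begin{equation}\label{eq:onescale}
\int_{A_R}|u_r|^q\dd x\lesssim R^{\frac{5-q}2}.
\end{equation}
For \cref{thm:vel} this follows from Young's convolution inequality. For \cref{thm:centered} it follows from \eqref{eq:low} and \eqref{eq:centered}, which bound the integral by $Cr^{-s}R^{s\alpha+3}=CR^{(5-s)/2}$.

Define
\[
M(R)=1+R^{3/2}\int_{|y|>R}\frac{|u(y)|^2}{|y|^3}\dd y .
\]
Since $u\in L^6$, we have $M(R)\lesssim R^{1/2}$. \cref{lem:morrey} with outer radius $8R$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ut}
|u_t(x)|\lesssim\frac{R^{1/4}M(R)^{1/2}}t,\qquad x\in A_R,\quad0<t\le R .
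\end{equation}
Now use \eqref{eq:high}, \eqref{eq:onescale}, \eqref{eq:ut} with $t=r$, and the boundedness of $\delta$. As $1-\frac q2\le\frac12$, we get
\begin{equation}\label{eq:L2}
\int_{A_R}|u|^2\dd x\lesssim r^2\delta+\big(R^{-1/2}M(R)^{1/2}\big)^{2-q}R^{\frac{5-q}2}\lesssim R^{3/2}M(R)^{1/2}.
\end{equation}

The shells $A_{2^jR}$, $j\ge0$, cover $\{|y|>R\}$. Hence there is $R_0\geq 1$ such that
\[
M(R)\lesssim\sum_{j\ge0}2^{-3j/2}M(2^jR)^{1/2},\qquad R\ge R_0 .
\]
Suppose that $M(R)\le aR^b$ for all $R\ge R_0$, where $0\le b\le\frac12$. Then $M(R)\le C_1a^{1/2}R^{b/2}$ for all $R\ge R_0$, with $C_1$ independent of $a$ and $b$. Starting from $b=\frac12$ and iterating, we conclude that $M(R)\le C_1^2$ for $R\ge R_0$.

With $M$ bounded, \eqref{eq:ut} and \eqref{eq:hedberg} give $|u|\lesssim R^{1/8}G^{1/2}+R^{-3/4}$ on $A_R$. Thus $\int_{A_R}|u|^4\dd x\lesssim R^{1/2}\delta+1$. Together with \eqref{eq:L2}, this yields
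\[
X_3(R)\le\frac1R\left(\int_{A_R}|u|^2\dd x\right)^{1/2}\left(\int_{A_R}|u|^4\dd x\right)^{1/2}\lesssim\delta^{1/2}+R^{-1/4}.
\]
\cref{prop:criterion}, with exponent $3$ and $\gamma=\frac12$, shows that $u$ is constant. Since $u$ vanishes at infinity, $u\equiv0$.
\end{proof}

\appendix

\section{Two Iteration Arguments}\label{app}

\subsection{Polynomial Growth of the Energy}

We use the absorption argument of Simon \cite{Si}.

\begin{proof}[Proof of \cref{lem:growth}]
Write $\mu(B)=\int_B|\nabla u|^2\dd y$. Fix $x_0\in\R^3$ and put $K=3+|x_0|$. For $x\in B_1(x_0)$ and $r\le1$, apply \cref{lem:sphere} with center $x$ and radius $r$, and insert \eqref{eq:crude}. The four terms of \eqref{eq:sphere} contain $1+\mu(B_{8r}(x))$ to the powers $\frac{6-q}4$, $\frac34$, $\frac34$ and $\frac12$. All of these are less than one. By Young's inequality, there is $N>0$ such that for every $\eta>0$,
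\begin{equation}\label{eq:absorb}
\mu(B_r(x))\le\eta\,\mu(B_{8r}(x))+C_\eta(K/r)^N,
\end{equation}
with $N$ and $C_\eta$ independent of $x_0$, $x$ and $r$.

Let
\[
\Theta=\sup\{r^N\mu(B_r(x)):B_{2r}(x)\subset B_1(x_0)\},
\]
which is finite because $u$ is smooth. Each ball $B_r(x)$ in this supremum is covered by $n_0$ balls $B_{r/32}(y)$ with $y\in B_r(x)$, where $n_0$ is an absolute constant. Since $B_{r/2}(y)\subset B_1(x_0)$, we have $\mu(B_{r/4}(y))\le(4/r)^N\Theta$. Applying \eqref{eq:absorb} to each small ball, we obtain
\[
\Theta\le n_0\big(4^N\eta\,\Theta+C_\eta(32K)^N\big).
\]
The choice $\eta=(2n_04^N)^{-1}$ gives $\mu(B_{1/2}(x_0))\lesssim(3+|x_0|)^N$. Covering $B_R$ by such balls yields $E(R)\lesssim R^{N+3}$ for $R\ge1$.
\end{proof}

\subsection{A Discrete Saint-Venant Lemma}

\begin{lemma}\label{lem:discrete}
Let $(e_k)$ be a nonnegative, nondecreasing sequence that grows at most exponentially. Suppose that for some $0<\theta<1$ and $\lambda>1$, and all large $k$,
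\[
e_k\lesssim\big(k(e_{k+1}-e_k)\big)^\theta+\lambda^{-k}\big(1+e_{k+1}-e_k\big).
\]
Then $e_k=0$ for all $k$.
\end{lemma}

\begin{proof}
Suppose not. Then $e_k\ge c_0>0$ for large $k$, so the term $\lambda^{-k}$ can be absorbed into the left-hand side. For each large $k$, one of the two remaining terms is at least a fixed multiple of $e_k$. Setting $\sigma=\frac1\theta-1>0$, we find $c>0$ such that
\begin{equation}\label{eq:ratio}
\frac{e_{k+1}}{e_k}\ge1+c\min\left\{\frac{e_k^\sigma}k,\lambda^k\right\}
\end{equation}
for all large $k$.

We use \eqref{eq:ratio} three times. First, the ratio is at least $1+c'/k$ for some $c'>0$, so $e_k\to\infty$. Next, for every $N$ the ratio is eventually at least $1+N/k$, so $e_k$ grows faster than every power of $k$. Finally, this gives $e_k^\sigma/k\to\infty$, and hence $e_{k+1}/e_k\to\infty$. This contradicts the exponential bound.
\end{proof}

\end{document}
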